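# Nested supports and sharp asymptotics for regularized optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Sanz and Nutz proved that, for smooth data and small regularization, the support of the quadratically regularized optimal coupling contains the Brenier graph. We prove the stronger statement that the supports are nested, in every dimension and up to the boundary. This settles a conjecture of Wiesel and Xu. We need only Hölder densities and $C^{1,\alpha}$ domains, and we obtain the optimal rate of convergence of the rescaled sections. Our asymptotic expansions hold for all $L^p$ penalties with $1<p\le2$ and for entropic regularization, where they establish two conjectures of González-Sanz and Nutz.

## 1. Introduction and results

### 1.1 Setting

Let $\mu,\nu$ be probability measures with compact supports $X,Y\subset\mathbb R^d$, and let $1\le p\le 2$. Let $\pi_\varepsilon$ be the coupling $\pi=k\,(\mu\otimes\nu)$ that minimizes
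$$\int\tfrac12|x-y|^2\,d\pi+\frac\varepsilon p\int k^p\,d(\mu\otimes\nu).$$
For $p=1$, replace $k^p$ by $k\log k$. Put $\ell=\varepsilon^{1/(2+d(p-1))}$ and
$$\psi(s)=s_+^m,\quad m=\tfrac1{p-1}\quad(p>1),\qquad\qquad \psi(s)=e^s\quad(p=1).$$
When $m=1$ we set $\psi'=\mathbf 1_{(0,\infty)}$. *Potentials* are continuous functions $u_\varepsilon,v_\varepsilon$ such that
$$d\pi_\varepsilon=\ell^{-d}\psi(q_\varepsilon/\ell^2)\,d(\mu\otimes\nu),\qquad q_\varepsilon(x,y)=x\cdot y-u_\varepsilon(x)-v_\varepsilon(y).$$
For $p=1$, adding $\frac d4\varepsilon\log\varepsilon$ to each gives the usual entropic potentials.

**Assumption (H).** Let $0<\alpha<1$. The set $X$ is the closure of a bounded connected open set with $C^{1,\alpha}$ boundary, and $\mu$ has a positive density $\rho\in C^\alpha(X)$. Moreover $\nu=T_\#\mu$, where $T=\nabla u_0$, $u_0\in C^{2,\alpha}(X)$, and
$$D(x,z):=u_0(x)-u_0(z)-T(z)\cdot(x-z)\ge c|x-z|^2\qquad(x,z\in X).$$

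We assume (H) throughout. It holds whenever $X,Y$ are convex bodies with $C^{1,\alpha}$ boundaries and both densities are positive and $C^\alpha$. In that case $u_0\in C^{2,\alpha}(X)$ by [CT, Theorem 1.2], and the Monge–Ampère equation bounds $\nabla^2u_0$ from below.

We call the data *smooth* if also $\partial X\in C^2$, $\rho\in C^{1,\alpha'}$ and $u_0\in C^{3,\alpha'}$ for some $\alpha'\in(0,1)$. Smooth data satisfy (H) for every $\alpha<1$.

Put $v_0(T(z))=z\cdot T(z)-u_0(z)$ and normalize $\int(u_\varepsilon-u_0)\,d\mu=\int(v_\varepsilon-v_0)\,d\nu$. The parameter $\varepsilon$ is always small. Constants $c,C>0$ do not depend on $\varepsilon$ or on spatial variables.

### 1.2 Previous results

González-Sanz and Nutz [GN2], building on [GN1], treat $p=2$ for uniformly convex $C^{3,\alpha}$ domains and $C^{1,\alpha}$ densities. Such data are smooth in our sense. Their main theorem states that $\operatorname{graph}T\subset\operatorname{spt}\pi_\varepsilon$ for small $\varepsilon$, and that the rescaled sections and conditional laws converge, without a rate. They also expand the potentials up to $o(\ell^2)$, identify the interior bias in $L^2_{\rm loc}$, and find its global $L^r$ asymptotics. They conjecture entropic analogues of the potential and bias expansions.

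Wiesel and Xu [WX] prove, under the same assumptions, that $\operatorname{spt}\pi_\delta\cap(K\times Y)\subset\operatorname{spt}\pi_\varepsilon$ when $K\Subset\operatorname{int}X$, $\delta\le\theta\varepsilon$ with $\theta<1$, and $\varepsilon<\varepsilon_{K,\theta}$. They report that they can remove $K$ when $d>200$. They conjecture that the supports are nested for all $\delta\le\varepsilon\le\varepsilon_0$. Smallness is necessary; see [GNR] and [GN2, Appendix A].

For Hölder data, Cheng, Koch and Xiao [CKX], extending [GK, GGK], prove uniform Hessian bounds for $1\le p\le2$. For $p>1$ they show that sections are comparable to balls of radius $\ell$ about $\nabla u_\varepsilon(x)$. Mulcahy and Pal [MP] find the leading entropic bias in $L^2(\mu)$ for smooth strongly log-concave marginals on $\mathbb R^d$, where there is no boundary.

### 1.3 New results

For $p>1$ put $n=m+\frac{d-1}2$.

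**Theorem 1 (nested supports).** *Let $p=2$ and $d\ge1$. More generally, let $p>1$ and $n\in\{1,\frac32\}\cup[2,\infty)$. There is $\varepsilon_0>0$ such that, for all $0<\varepsilon<\varepsilon'\le\varepsilon_0$ with length scales $\ell<\ell'$,*
$$c(\ell'^2-\ell^2)\le q_{\varepsilon'}-q_\varepsilon\le C(\ell'^2-\ell^2)\qquad\text{on }\{q_\varepsilon\ge0\}.$$
*Moreover,*
$$\operatorname{graph}T\subset\operatorname{spt}\pi_\varepsilon\subset\{q_{\varepsilon'}>0\}\subset\operatorname{spt}\pi_{\varepsilon'}.$$

For $d\ge3$ this covers every $p\in(1,2]$. We do not prove nesting for the remaining values of $n$, which occur only when $d\le2$ and $p<2$.

The other results involve a half-space profile. For $\kappa>0$, let $\varphi_\kappa$ be the bounded continuous solution (Lemma 2.2) of
$$\kappa\int_{\{\xi_d\ge-t\}}\psi\big(\varphi_\kappa(t)+\varphi_\kappa(t+\xi_d)-\tfrac12|\xi|^2\big)\,d\xi=1\qquad(t\ge0).\tag{1.1}$$
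Set $\varphi_\kappa(t)=\varphi_\kappa(0)$ for $t<0$. Let $\beta_\kappa(t)$ be the mean of $\xi_d$ under the probability density in (1.1). On $X$ define
$$H=\nabla^2u_0,\quad \kappa=\frac{\rho}{\sqrt{\det H}},\quad h=2\varphi_\kappa(\infty),\quad A=\rho H^{-1},\quad\Lambda=\log\det H.$$
Let $\vartheta=h/(2(d+2m+2))$ if $p>1$, and $\vartheta=1/4$ if $p=1$.

For $x\in X$ we use the coordinates $z=x+\ell H(x)^{-1/2}\xi$, in which $X$ becomes a set $X_x$. Let $t(x)=\operatorname{dist}(0,\partial X_x)$, and let $N(x)$ be the inward unit normal of $X_x$ at a boundary point nearest to $0$. With $t,N,\kappa$ evaluated at $x$, put
$$\mathbb H_x=\{\xi:t+N\cdot\xi\ge0\},\qquad\Phi(x)=\varphi_\kappa(t),\qquad Q_x(\xi)=\varphi_\kappa(t)+\varphi_\kappa(t+N\cdot\xi)-\tfrac12|\xi|^2.$$

**Theorem 2 (profiles with the optimal rate).**

(a) *For $1\le p\le2$ and all $x,z\in X$,*
$$|\ell^{-2}q_\varepsilon(x,T(z))-Q_x(\xi)|\le C\ell^\alpha(1+|\xi|)^3.$$

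(b) *Let $p>1$, and let $S_x$ be the section of $\operatorname{spt}\pi_\varepsilon$ above $x\in X$. Then $q_\varepsilon(x,T(x))\ge c\ell^2$ and*
$$Y\cap B(T(x),c\ell)\subset S_x\subset B(T(x),C\ell).$$
*Apply the map $y\mapsto\ell^{-1}H(x)^{-1/2}(y-T(x))$. The image of $S_x$ is within Hausdorff distance $C\ell^\alpha$ of $\mathbb H_x\cap\{Q_x\ge0\}$. The image of the conditional law $\pi_\varepsilon(dy\,|\,x)$ is within total variation distance $C\ell^\alpha$ of $\kappa(x)\psi(Q_x)\mathbf 1_{\mathbb H_x}d\xi$.*

(c) *For smooth data, $\ell^\alpha$ can be replaced by $\ell$. In both cases the rate in (a) and the Hausdorff rate in (b) cannot be improved in general.*

When $\operatorname{dist}(x,\partial X)\ge C\ell\log(1/\ell)$, we have $Q_x=h(x)-|\xi|^2/2+O(\ell)$ on bounded sets. So (b) gives the ellipsoidal limits of [GN2] with a rate.

Extend $u_0$ to a compactly supported function on $\mathbb R^d$ of the same regularity. Extend $\Lambda$ as a smooth function of $H$ that equals $\log\det$ near $H(X)$. Write $F^\delta$ for the convolution of $F$ with a standard even mollifier of radius $\delta$. We say that $g_0$ solves the *corrector problem* if $\int g_0\,d\mu=0$ and some $C^\alpha$ extension of $g_0$ satisfies
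$$\lim_{\delta\to0}\int_XA\nabla\zeta\cdot(\nabla g_0^\delta-\vartheta\nabla\Lambda^\delta)\,dx=0\qquad\text{for all }\zeta\in C^{1,\alpha}(X).\tag{1.2}$$
For smooth data and $p=2$, this is the Neumann problem of [GN2].

**Theorem 3 (potentials).** *Let $1\le p\le2$ and $\eta>0$.*

(a) *If $\alpha>\frac12$, the corrector problem has a unique solution $g_0\in C^\alpha(X)$. Uniformly on $X$,*
$$u_\varepsilon-u_0=\ell^2(g_0-\Phi)+O(\ell^{1+2\alpha-\eta}),\qquad(v_\varepsilon-v_0)\circ T=-\ell^2(g_0+\Phi)+O(\ell^{1+2\alpha-\eta}).$$
*For $p=1$, $g_0=\frac14(\Lambda-\int\Lambda\,d\mu)$.*

(b) *If $\alpha\le\frac12$, both potential errors are $O(\ell^{1+2\alpha-\eta})$. For every $p>1$ there are data with $d=1$ and $\alpha=\frac12$ such that $\operatorname{osc}(u_\varepsilon-u_0)\ge c\ell^2\log(1/\ell)$.*

Thus the remainder is $O(\ell^{3-\eta})$ for smooth data, and for $p>1$ the threshold $\frac12$ for the rate $\ell^2$ is exact.

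**Theorem 4 (bias).** *Let the data be smooth, let $1\le p\le 2$, and put $T_\varepsilon(x)=\int y\,\pi_\varepsilon(dy\,|\,x)$. Uniformly on $X$,*
$$T_\varepsilon-T=\ell\,\beta_\kappa(t)H^{1/2}N+O(\ell^2).$$
*Locally uniformly in $\operatorname{int}X$,*
$$\ell^{-2}(T_\varepsilon-T)\to\mathbf b:=\nabla g_0+\tfrac12\nabla h+4\vartheta\nabla\log\kappa.$$
*For $1\le r<\infty$, with $\mathbf n$ the unit normal of $\partial X$,*
$$\frac{\|T_\varepsilon-T\|^r_{L^r(\mu)}}{\ell^{r+1}}\to\mathbf 1_{\{r=1\}}\int|\mathbf b|\,d\mu+\int_{\partial X}\rho\,|H^{-1/2}\mathbf n|^{1-r}\int_0^\infty|\beta_\kappa(t)|^r\,dt\,d\mathcal H^{d-1}.$$
*For $p=1$ we have $\mathbf b=\frac12\nabla\log\rho$ and $\|T_\varepsilon-T\|_{L^r(\mu)}\asymp\varepsilon^{(1+1/r)/2}$ for $1\le r\le\infty$.*

The case $p=1$ of Theorems 3 and 4 gives the two entropic statements conjectured in [GN2, §1.2].

### 1.4 Method

We construct the potentials by a contraction argument around an explicit approximation. There are two main new ingredients. Proposition 3.1 shows that the half-space profile grows under dilation, which gives nesting at the boundary. Proposition 5.4 is a Hölder estimate for the linearized marginal equations that is uniform in $\ell$.

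We take from [GN1, GN2] the half-space model, the splitting into symmetric and antisymmetric parts, and Lemma 2.1. We do not use their estimates on the potentials. Proposition 5.4 follows Simon's blow-up method [Si] and uses arguments of Young [Y] and Choquet–Deny [CD].

We use one standard result from Schauder theory [L, Chapter 5]. On a bounded $C^{1,\alpha}$ domain, let $A\in C^\alpha$ be uniformly elliptic, $\mathbf F\in C^\alpha$ and $F\in C^\alpha$. Then weak solutions of $\operatorname{div}(A\nabla\zeta-\mathbf F)=F$ with zero conormal flux are $C^{1,\alpha}$ up to the boundary.

## 2. The half-space profile

**Lemma 2.1** (cf. [GN2, Lemma 3.6]). *Let $P$ be a Markov kernel on $\Omega\subset\mathbb R^k$. Suppose that for some $r,c>0$ and all $x\in\Omega$,*
$$P(x,dz)\ge cr^{-k}\mathbf 1_{\Omega\cap B(x,r)}\,dz,\qquad|\Omega\cap B(x,r/2)|\ge cr^k.$$
*Then $I+P$ is invertible on bounded Borel functions, with a bound depending only on $c$.*

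*Proof.* On $\Omega\cap B(x,r/2)$ we have $P^2(x,dz)\ge c^3r^{-k}dz$. So $P(x,\cdot)$ and $P^2(x,\cdot)$ dominate a common measure of mass $\eta=\eta(c)>0$. Hence $R=(I-P)/2$ satisfies $\|R^2\|=\frac14\|I-2P+P^2\|\le1-\eta/2$, and $I+P=2(I-R)$ is invertible. ∎

**Lemma 2.2.** *Equation (1.1) has a unique bounded continuous solution. On $[0,\infty)$ it is $C^1$, the function $\varphi_\kappa(t)-t^2/2$ is concave, and $|\varphi_\kappa'(t)|\le Ce^{-ct}$. If $p>1$, then $\inf\varphi_\kappa>0$ and $\varphi_\kappa(t)=\sigma^2\varphi_1(t/\sigma)$ with $\sigma=\kappa^{-1/(d+2m)}$. If $p=1$, then $\varphi_\kappa=\varphi_1-\frac12\log\kappa$.*

For $p=2$ this is contained in [GN2, §3].

*Proof.* By the stated scalings it suffices to treat one value of $\kappa$. After integrating out the tangential variables and choosing $\kappa$ suitably, (1.1) reads
$$\int_0^\infty\Upsilon(q(t,s))\,ds=1,\qquad q(t,s)=\varphi(t)+\varphi(s)-\tfrac12(t-s)^2.\tag{2.1}$$
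Here $\Upsilon(a)=a_+^n$ if $p>1$, and $\Upsilon(a)=e^a$ if $p=1$.

*Existence on $[0,L]$, $L\ge1$.* Let $\mathcal T\varphi(t)$ be the number $a$ with $\int_0^L\Upsilon(a+\varphi(s)-\frac12(t-s)^2)\,ds=1$. The map $\mathcal T$ is continuous in the supremum norm, its values are $L$-Lipschitz, and $\mathcal T(\varphi+b)=\mathcal T\varphi-b$ for constants $b$. Schauder's theorem gives a fixed point of $\varphi\mapsto\mathcal T\varphi-\mathcal T\varphi(0)$. Adding a constant gives a fixed point $\varphi$ of $\mathcal T$.

The epigraph of $t^2/2-\varphi(t)$ is
$$\Big\{(t,a):\int_0^L\Upsilon\big(ts-a+\varphi(s)-s^2/2\big)\,ds\le1\Big\},$$
which is convex because $\Upsilon$ is convex. Thus $q$ is concave in each variable. For $p>1$, each $q(t,\cdot)$ is positive somewhere, so its zero set is null.

Let $P(t,ds)$ be the Markov kernel proportional to $\Upsilon'(q(t,s))\,ds$. The implicit function theorem gives $\varphi\in C^1$ and $\varphi'(t)=\int(t-s)\,P(t,ds)$.

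*Bounds for $p>1$.* Concavity gives $q(t,s)\le2\varphi(t)+\varphi'(t)(s-t)$. Integrating against $P(t,ds)$ yields
$$\frac1{M(t)}\le2\varphi(t)-\varphi'(t)^2,\qquad M(t):=\int_{\{q(t,\cdot)>0\}}q(t,s)^{n-1}\,ds.\tag{2.2}$$
So $r=\sqrt{2\varphi}$ is $1$-Lipschitz, and $q(t,s)\ge r(t)^2/2$ for $|t-s|\le r(t)/2$. The equation forces $r\le C$. Then $M\le C$, and (2.2) gives $\varphi\ge c$.

*Bounds for $p=1$.* Integrating the equation over a unit interval $J$ gives $(\int_Je^\varphi)^2\le C$. Inserting this in the equation gives $\varphi\ge-C$, and inserting that gives $\varphi\le C$.

In both cases $\varphi$ and $\varphi'$ are bounded uniformly in $L$. A limit as $L\to\infty$ solves (2.1) and retains concavity and the bounds. The $C^1$ property and (2.2) follow for it as above.

*Uniqueness.* If $\tilde\varphi$ is another bounded solution, then $(I+\tilde P)(\tilde\varphi-\varphi)=0$. Here $\tilde P$ has density proportional to $\int_0^1\Upsilon'(q+\tau(\tilde q-q))\,d\tau$, which is bounded below near the diagonal. Lemma 2.1 gives $\tilde\varphi=\varphi$.

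*Decay.* Substitute $s=t+w$ in (2.1) and differentiate:
$$(I+P)\varphi'(t)=-\frac{\Upsilon(q(t,0))}{\int\Upsilon'(q(t,s))\,ds}=O(e^{-t}).$$
Let $E$ be multiplication by $e^{\eta\min(t,R)}$. Then $\|EPE^{-1}-P\|\le C\eta$ uniformly in $R$. For small $\eta$, Lemma 2.1 gives $\|E\varphi'\|_\infty\le C$. Let $R\to\infty$. ∎

Put $\psi_0(w)=\psi(h-\frac12H[w,w])$ and $\psi_0'(w)=\psi'(h-\frac12H[w,w])$. Letting $t\to\infty$ in (1.1), radial integration and integration by parts give, for polynomials $F$,
$$\rho\int\psi_0\,dw=1,\qquad\rho\int\psi_0\,ww^T dw=4\vartheta H^{-1},\qquad\int\psi_0'\,F\,Hw\,dw=\int\psi_0\nabla F\,dw.\tag{2.3}$$

## 3. The profile grows under dilation

**Proposition 3.1.** *If $p>1$ and $n\in\{1,\frac32\}\cup[2,\infty)$, then $\inf_{t\ge0}\big(2\varphi_\kappa(t)-t\varphi_\kappa'(t)\big)>0$.*

*Proof.* Use the normalization (2.1). Let $K$ be the integral operator with kernel $q^{n-1}\mathbf 1_{\{q>0\}}$, so that $M=K1$.

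**Step 1: an obstacle problem.** The function $\lambda^2\varphi(\cdot/\lambda)$ solves (2.1) with right side $\lambda^{2n+1}$. Differentiating at $\lambda=1$ shows that $\chi_0=\frac n{2n+1}(2\varphi-t\varphi')$ solves
$$M\chi_0+K\chi_0=1.$$
By Lemma 2.1 it is the only bounded solution. It is continuous and has a positive limit at infinity, so it suffices to prove $\chi_0>0$ pointwise.

The kernel of $K$ has finite range, and its rows depend continuously on $t$ in $L^1$. Apply the Schauder–Tychonoff theorem on the continuous functions with $0\le\chi\le\sup(1/M)$, with the topology of locally uniform convergence. It gives a continuous $\chi$ with
$$M\chi=(1-K\chi)_+.$$
We shall prove that $K\chi(t_0)<1$ for every $t_0$. Then $\chi$ is positive and solves the linear equation, so $\chi=\chi_0$.

**Step 2: comparison of rows.** Fix $t_0$. Let $q_0=q(\cdot,t_0)$, and let $S=\{q_0>0\}$, a bounded interval containing $t_0$. For $s\in S\setminus\{t_0\}$ there is $t_*\in\mathbb R$ such that
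$$q(t,s)-q_0(t)=(s-t_0)(t-t_*)\qquad\text{for all }t\ge0.$$
We claim that $t_*\in S$. Otherwise $t_*$ lies in neither $S$ nor $\{q(\cdot,s)>0\}$. Both intervals contain $t_0$, so the difference has a strict constant sign on their union. This contradicts $\int q(\cdot,s)_+^n=\int(q_0)_+^n$.

By concavity, on $S$,
$$\frac d{dt}\,\frac{t-t_*}{q_0(t)}=\frac{q_0(t)+q_0'(t)(t_*-t)}{q_0(t)^2}\ge\frac{q_0(t_*)}{q_0(t)^2}>0.$$
Put $\varrho(s)=q(s,s)/q_0(s)$. It follows that
$$q(t,s)\ge\varrho(s)\,q_0(t)>0\qquad\text{whenever }t\in S\text{ and }s\text{ lies between }t_0\text{ and }t.\tag{3.1}$$

**Step 3: reduction to one side.** Let $J$ be a component of $S\setminus\{t_0\}$. Parametrize it by the distance $s\in(0,b)$ from $t_0$, and put
$$U(s)=\int_s^bq_0^{n-1}\chi,\qquad V(s)=\int_s^bq_0^n.$$
It suffices to prove
$$U(0)<2^{-1/n}\,V(0)^{1-1/n}.\tag{3.2}$$
Indeed, there are at most two components. Their values $V(0)$ sum to $1$, and their values $U(0)$ sum to $K\chi(t_0)$. Concavity of $v\mapsto v^{1-1/n}$ then gives $K\chi(t_0)<1$.

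Where $\chi(s)>0$ we have $M\chi+K\chi=1$. By (2.2), $M\ge1/(\varrho q_0)$. Using (3.1) and the symmetry of $q$, we obtain at such points
$$\frac{\chi(s)}{\varrho(s)q_0(s)}+\varrho(s)^{n-1}U(s)+q_0(s)^{n-1}\int_0^s\varrho^{n-1}\chi\le1.\tag{3.3}$$

**Step 4: $n=1$.** For $s\in J$, the row $q(\cdot,s)$ is positive on $J$ by (3.1). It is also positive at the right endpoint of $J$ in the original coordinate. This is clear if that endpoint is $t_0$, and follows from $t_*\in S$ otherwise. Hence $M(s)>b$ and $K\chi(s)\ge U(0)$. Therefore
$$U(0)\le(1-U(0))_+\int_J\frac1M,\qquad\int_J\frac1M<1.$$
So $U(0)<\frac12$, which is (3.2).

**Step 5: $n\ge2$.** Where $\chi>0$, the last term of (3.3) is positive by continuity. Maximizing over $\varrho$ gives
$$\frac\chi{q_0}<\varrho-U\varrho^n\le\frac{n-1}n\,(nU)^{-1/(n-1)}.$$
Consequently, on all of $(0,b)$,
$$-\frac d{ds}(nU^n)^{1/(n-1)}=\frac n{n-1}(nU)^{1/(n-1)}q_0^{n-1}\chi<q_0^n.$$
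Integration gives $nU(0)^n<V(0)^{n-1}$, which implies (3.2).

**Step 6: $n=\frac32$.** Here we use the last term of (3.3) quantitatively.

First, $Vq_0^{-5/2}$ is nonincreasing. Its derivative is $-q_0^{-7/2}(q_0^{5/2}+\frac52Vq_0')$. Where $q_0'<0$, bounding $q_0$ by its tangent gives $V\le\frac25q_0^{5/2}/|q_0'|$.

Hence $q_0(s)/q_0(t)\ge(V(s)/V(t))^{2/5}$ for $t<s$, and the last term of (3.3) is at least
$$v(s):=V(s)^{1/5}\int_0^sV^{-1/5}\varrho^{1/2}q_0^{1/2}\chi.$$
Put $z=UV^{-1/3}$, $y=V^{2/3}\chi/q_0$ and $\sigma=\varrho^{1/2}V^{1/3}$. Let a dot denote differentiation with respect to the increasing variable $-\log V$. Then
$$\dot z=\frac z3-y,\qquad\dot v=\sigma y-\frac v5,\qquad0\le y\le\sigma^2(1-v-\sigma z)_+.\tag{3.4}$$
At $s=0$ we have $v=0$. Hölder's inequality gives $z(s)\le\|\chi\|_{L^{3/2}(s,b)}$, so $z\to0$ as $s\to b$.

Let $z_0=4^{-1/3}$, so that (3.2) reads $z(0)<z_0$. Define
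$$B_1=z-z_0\big(1-\tfrac34v\big),\qquad B_2=z-\tfrac58z_0.$$
If $z(0)\ge z_0$, then $\min(B_1,B_2)$ starts nonnegative and ends negative, so it has a last zero. We show that each $B_i$ that vanishes there has positive derivative, which is a contradiction.

*Suppose $B_2=0\le B_1$.* Then $v\ge\frac12$, and (3.4) gives $y\le\frac4{27}(\frac12)^3z^{-2}=\frac1{54z^2}$. Since $z^3=\frac{125}{2048}>\frac1{18}$, we get $\dot B_2>0$.

*Suppose $B_1=0\le B_2$.* Then $v\le\frac12$ and
$$\dot B_1=z_0\big(\tfrac13-\tfrac25v\big)-y\big(1-\tfrac34z_0\sigma\big).$$
For $a_1,a_2>0$, the AM–GM inequality gives
$$\sigma^2(1-a_1\sigma)_+(1-a_2\sigma)_+\le\frac1{4(a_1+a_2)^2}.$$
Take $a_1=z/(1-v)$ and $a_2=\frac34z_0$, and use $4z_0^3=1$. This yields
$$\frac{\dot B_1}{z_0}\ge\frac13-\frac25v-\frac{(1-v)^3}{(\frac74-\frac32v)^2}.$$
With $x=v/(1-v)\in[0,1]$,
$$\frac{(\frac13-\frac25v)(\frac74-\frac32v)^2}{(1-v)^3}=\frac{49}{48}\Big(1-\frac x5\Big)\Big(1+\frac x7\Big)^2\ge\frac{49}{48}\Big(1+\frac{3x-2x^2}{35}\Big)>1.$$
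So $\dot B_1>0$. This proves (3.2) and the proposition. ∎

## 4. The approximate solution

For a kernel $K$ on $X\times X$, write $K^*(x,z)=K(z,x)$, $K^{\rm s}=\frac12(K+K^*)$ and $K^{\rm a}=\frac12(K-K^*)$. Put
$$\omega=1+\frac{|x-z|}\ell,\qquad\langle K\rangle(x)=\ell^{-d}\int_XK(x,z)\,d\mu(z),\qquad\|K\|_{(j)}=\big\|\langle\omega^j(|K|+|K^*|)\rangle\big\|_\infty.$$
For $Q(x,z)=\ell^{-2}q_\varepsilon(x,T(z))$, the marginal constraints are
$$\langle\psi(Q)\rangle=\langle\psi(Q)^*\rangle=1.\tag{4.1}$$
Define
$$\bar Q=\Phi(x)+\Phi(z)-\ell^{-2}D^{\rm s},\qquad a=\ell^{-2}D^{\rm a},\qquad W=\psi'(\bar Q).$$
The kernel $W$ is symmetric, $W\le Ce^{-c\omega^2}$, and $W\ge c$ for $|x-z|\le c\ell$. Taylor's formula gives
$$\begin{aligned}\ell^{-2}D(x,x+\ell w)&=\int_0^1\tau H(x+\tau\ell w)[w,w]\,d\tau,\\ a(x,x+\ell w)&=\int_0^1(\tau-\tfrac12)\big(H(x+\tau\ell w)-H(x)\big)[w,w]\,d\tau.\end{aligned}\tag{4.2}$$

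**Lemma 4.1.** *Let $x,z\in X$, with $t,N,\kappa$ and the coordinate $\xi$ based at $x$. Then*
$$|t(z)-t-N\cdot\xi|\le C\ell^\alpha(t+|\xi|)^{1+\alpha},\qquad t(z)\ge ct\ \text{ if }|\xi|\le t/2,\tag{4.3}$$
$$|\Phi(z)-\varphi_\kappa(t+N\cdot\xi)|+|\bar Q(x,z)-Q_x(\xi)|+|a(x,z)|\le C\ell^\alpha\omega^3,\tag{4.4}$$
$$X_x\,\triangle\,\mathbb H_x\subset\{\xi:|t+N\cdot\xi|\le C\ell^\alpha|\xi|^{1+\alpha}\}.\tag{4.5}$$
*For smooth data these hold with $\alpha=1$.*

*Proof.* Let $\mathsf d(\xi)$ be the signed distance to $\partial X_x$, positive inside. The plane $\partial\mathbb H_x$ is tangent to $\partial X_x$ at $-tN$. Since $\partial X$ is $C^{1,\alpha}$,
$$|\mathsf d(\xi)-t-N\cdot\xi|\le C\ell^\alpha|\xi+tN|^{1+\alpha}\qquad(\xi\in\mathbb R^d).$$
On $X_x\triangle\mathbb H_x$, the numbers $\mathsf d(\xi)$ and $t+N\cdot\xi$ have opposite signs, and $|\xi|\ge t$. This gives (4.5).

Changing the metric from $H(x)$ to $H(z)$ gives $t(z)\asymp\mathsf d(\xi)$ and $|t(z)-\mathsf d(\xi)|\le C|z-x|^\alpha\,\mathsf d(\xi)$. This gives (4.3).

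By Lemma 2.2, $\varphi_\kappa(t)$ is locally Lipschitz in $\kappa$, uniformly in $t$. The bound on $\Phi$ in (4.4) follows directly from (4.3) if $|\xi|\ge t/2$. Otherwise both arguments of $\varphi_\kappa$ are at least $ct$, and the exponential decay of $\varphi_\kappa'$ absorbs the powers of $t$. The rest of (4.4) follows from (4.2). ∎

The next lemma handles the lack of smoothness of $\psi'$.

**Lemma 4.2.** *Let $q$ be concave on a convex set $\Omega\ni0$, with $q\le C-c|\xi|^2$, and with $q(0)\ge c$ if $p>1$. For each $\eta>0$ there is a function $\Theta$ with $\int_\Omega\Theta\,(1+|\xi|)^j\,d\xi\le C_j\eta$ for all $j$, such that*
$$|\psi(R)-\psi(q(\xi))|+|\psi'(R)-\psi'(q(\xi))|\le\Theta(\xi)$$
*whenever $R\le C-c|\xi|^2$ and $|R-q(\xi)|\le\eta(1+|\xi|)^3$.*

*Proof.* For $p=1$ this is the mean value theorem. For $p>1$ the left side is bounded and vanishes outside a fixed ball, so we may assume that $\eta$ is small. Let $F=\psi+\psi'$, a nondecreasing function, and take $\Theta=F(q+C\eta)-F(q-C\eta)$.

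For $\tau<\tau'\le c/2$, concavity gives
$$\{q>\tau'\}\supset\frac{q(0)-\tau'}{q(0)-\tau}\,\{q>\tau\}.$$
So $\tau\mapsto|\{q>\tau\}|$ is Lipschitz on $[-c/2,c/2]$. The integral of $\Theta$ over $\{|q|\le c/2\}$ is therefore at most
$$C\int_{-c/2}^{c/2}\big(F(\tau+C\eta)-F(\tau-C\eta)\big)\,d\tau\le C\eta.$$
On $\{q>c/2\}$ we have $\Theta\le C\eta$, and on $\{q<-c/2\}$ we have $\Theta=0$. ∎

Call a kernel $R$ *admissible* if $|R-\bar Q|\le C'\ell^\alpha\omega^3$ and $R\le C'-c'\omega^2$. This property is preserved by transposition and by convex combinations.

Write the measure $\ell^{-d}\psi(R(x,z))\,d\mu(z)$ in the coordinate $\xi$. By Lemmas 4.1 and 4.2 and the Hölder continuity of $\rho$, it differs from $\kappa\psi(Q_x)\mathbf 1_{\mathbb H_x}d\xi$ by $O(\ell^\alpha)$ in total variation with any polynomial weight. The same holds with $\psi'$ in place of $\psi$. We call this the *model comparison*. In particular, for admissible $R$,
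$$\|\langle\psi(\bar Q)\rangle-1\|_\infty\le C\ell^\alpha,\qquad\|\psi'(R)-W\|_{(4)}\le C''\ell^\alpha,\tag{4.6}$$
where $C''$ depends on $C'$ and $c'$.

## 5. The linearized equations

For bounded Borel functions on $X$, define
$$L_+f=\langle W\,(f(x)+f(z))\rangle,\qquad L_-g=\langle W\,(g(z)-g(x))\rangle.$$
Thus $L_\pm=\langle W\rangle(P\pm I)$ for a Markov kernel $P$, and $\langle W\rangle\asymp1$. Lemma 2.1 gives
$$\|L_+^{-1}F\|_\infty\le C\|F\|_\infty.\tag{5.1}$$

The operator $P$ is compact and self-adjoint on $L^2(\langle W\rangle\mu)$, and it maps this space into bounded functions. Its fixed functions are the constants, because $X$ is connected. By the Fredholm alternative, $L_-$ is a bijection on bounded Borel functions with zero $\mu$-mean. We now bound its inverse uniformly in $\ell$.

For $0<\gamma\le1$, put $[g]_\gamma=\sup|g(x)-g(z)|/\omega^\gamma$. Since $\omega^\gamma\mathbf 1_{\{x\ne z\}}$ is a metric, a function on $X$ extends to $\mathbb R^d$ with the same seminorm. We use such an extension before mollifying.

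For $\ell\le r\le1+\operatorname{diam}X$, an *$r$-bump* is a function $\zeta$ supported in a ball of radius $r$, with $|\nabla\zeta|\le r^{-1}$ and $[\nabla\zeta]_{C^\alpha}\le r^{-1-\alpha}$. Put
$$\|F\|_{*\gamma}=\|F\|_\infty+\sup_{r,\zeta}\ r^{-d}\Big(\frac r\ell\Big)^{2-\gamma}\Big|\int\zeta F\,d\mu\Big|,\qquad E_r=r^d\Big(\frac\ell r\Big)^{1+\alpha}.$$
If $\gamma>1-\alpha$, then $E_r\le r^d(\ell/r)^{2-\gamma}$.

For antisymmetric $K$,
$$\int\zeta\langle K\rangle\,d\mu=-\tfrac12\ell^{-d}\iint K\,(\zeta(z)-\zeta(x))\,d\mu\,d\mu.\tag{5.2}$$
Hence, for such $K$,
$$\Big|\int\zeta\langle K\rangle\,d\mu\Big|\le C\ell r^{d-1}\|K\|_{(1)},\qquad\|\langle K\rangle\|_{*\gamma}\le C\ell^{\gamma-1}\|K\|_{(1)}.\tag{5.3}$$
We also use that, for every ball $B_r$ and every $\delta>0$,
$$|\{x\in B_r:\operatorname{dist}(x,\partial X)\le\delta\}|\le C\delta r^{d-1}.\tag{5.4}$$

**Lemma 5.1 (consistency).** *For every $r$-bump $\zeta$ and every Borel function $g$ on $\mathbb R^d$ with $[g]_1<\infty$,*
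$$\int\zeta L_-g\,d\mu=-\frac{\ell^2}2\int_XA\nabla\zeta\cdot\nabla g^\ell+O([g]_1E_r),$$
$$\int\zeta\langle Wa\rangle\,d\mu=-\frac{\ell^2}2\int_X\vartheta A\nabla\zeta\cdot\nabla\Lambda^\ell+O([H]_1E_r).$$
*Here $[H]_1\le C\ell^\alpha$, and $[H]_1\le C\ell$ for smooth data.*

*Proof.* Put
$$W_0(x,w)=\mathbf 1_X(x)\rho(x)^2\psi'\big(h(x)-\tfrac12H(x)[w,w]\big),\qquad\Gamma(x,w)=W_0(x,w)\,w\cdot\nabla\zeta(x).$$
All error bounds for integrals in $w$ below also hold with polynomial weights.

*Freezing the kernel.* Let $x\in X$ and $\eta(x)=\ell^\alpha+(1+t(x))^{-2}$. By (4.4) and Lemma 2.2,
$$\big|\bar Q-h(x)+\tfrac12|\xi|^2\big|\le C\eta(x)\,\omega^3.$$
Since $X_x\supset B(0,t(x))$, Lemma 4.2 gives
$$\int\big|\mathbf 1_X(x+\ell w)\rho(x)\rho(x+\ell w)W(x,x+\ell w)-W_0(x,w)\big|\,dw\le C\eta(x).$$
By (5.4), $\int_{X\cap B_r}\eta\le Cr^d(\ell/r)^\alpha$. Also,
$$\int|\zeta(x+\ell w)-\zeta(x)-\ell w\cdot\nabla\zeta(x)|\,dx\le C|w|^{1+\alpha}E_r.$$
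So (5.2) gives, for antisymmetric $K$ on $\mathbb R^d\times\mathbb R^d$ with $|K|\le B\omega^3$,
$$\int\zeta\langle WK\rangle\,d\mu=-\frac\ell2\iint\Gamma(x,w)K(x,x+\ell w)\,dx\,dw+O(BE_r).\tag{5.5}$$

*Summation by parts.* For $0\le\tau\le1$,
$$\ell\iint|\Gamma(x-\tau\ell w,w)-\Gamma(x,w)|\,dx\,dw\le CE_r.\tag{5.6}$$
To see this, use Lemma 4.2 when both base points lie in $X$, use (5.4) when exactly one does, and use the Hölder bound for $\nabla\zeta$.

Write $\Delta_yF=F(\cdot+y)-F$. Then
$$\Delta_{\tau\ell w}F-\tau\ell w\cdot\nabla F^\ell=\Delta_{\tau\ell w}(F-F^\ell)+\int_0^\tau w\cdot\Delta_{\tau'\ell w}(\ell\nabla F^\ell)\,d\tau',$$
and $|F-F^\ell|+\ell|\nabla F^\ell|\le C[F]_1$. Move the differences on the right onto $\Gamma$ and apply (5.6). This shows that, inside the integral in (5.5), we may replace $\Delta_{\tau\ell w}F$ by $\tau\ell w\cdot\nabla F^\ell$ with error $O([F]_1E_r)$.

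*Moments.* Take $F=g$, and then $F=H$ in (4.2). The kernels $g(z)-g(x)$ and $a$ are replaced by $\ell w\cdot\nabla g^\ell$ and $\frac\ell{12}\nabla^3u_0^\ell[w,w,w]$. By (2.3), on $X$,
$$\int W_0\,ww^Tdw=A,\qquad\frac1{12}\int W_0\,w\,\nabla^3u_0^\ell[w,w,w]\,dw=\vartheta A\operatorname{tr}(H^{-1}\nabla H^\ell).$$
Finally, Taylor expansion of $\log\det$ at $H(x)$ gives $\operatorname{tr}(H^{-1}\nabla H^\ell)=\nabla\Lambda^\ell+O([H]_1^2/\ell)$. This costs $C\ell r^{d-1}[H]_1^2\le C[H]_1E_r$. ∎

**Lemma 5.2 (Young's estimate).** *Let $V\in L^1(\mathbb R^d;\mathbb R^d)$ have compact support and satisfy $\|\Delta_yV\|_1\le M|y|^\alpha$. Let $|F(x)-F(z)|\le(\delta+|x-z|)^\gamma$ with $1-\alpha<\gamma\le1$. Then, for $\delta'\ge\delta>0$,*
$$\Big|\int V\cdot\nabla(F^\delta-F^{\delta'})\Big|\le CM\delta'^{\,\alpha+\gamma-1}.$$

*Proof.* For $\delta\le s\le s'\le2s$, the function $G=F^s-F^{s'}$ satisfies $|G|+s|\nabla G|\le Cs^\gamma$. Therefore
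$$\Big|\int V\cdot\nabla G\Big|\le\|V-V^s\|_1\|\nabla G\|_\infty+\|\operatorname{div}V^s\|_1\|G\|_\infty\le CMs^{\alpha+\gamma-1}.$$
Sum over dyadic scales. ∎

For an $r$-bump $\zeta$, (5.4) shows that $V=\mathbf 1_XA\nabla\zeta$ and $V=\mathbf 1_X\vartheta A\nabla\zeta$ satisfy the hypothesis with $M=Cr^{d-1-\alpha}$.

Suppose $\gamma\ge\alpha$ and $\gamma>1-\alpha$. Apply Lemma 5.2 to $F=c\ell^{\gamma-\alpha}\Lambda$ with $\delta=\ell$ and $\delta'=r$, and use $|\nabla F^r|\le Cr^{\gamma-1}$. This gives
$$\Big|\int_X\vartheta A\nabla\zeta\cdot\nabla\Lambda^\ell\Big|\le C\ell^{\alpha-\gamma}r^{d+\gamma-2}.$$
By Lemma 5.1,
$$\|\langle Wa\rangle\|_{*\gamma}\le C\ell^\alpha.\tag{5.7}$$

**Lemma 5.3 (rigidity at scale $\ell$).** *Let $\ell_j\to0$, $x_j\in X$ and $\gamma<1$. Say that a sequence of functions vanishes locally if it tends to zero uniformly on $X\cap B(x_j,R\ell_j)$ for every $R$.*

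(i) *If $[g_j]_\gamma\le C$ and $L_-g_j$ vanishes locally, then $g_j-g_j(x_j)$ vanishes locally.*

(ii) *If $\|f_j\|_\infty\le C$ and $L_+f_j$ vanishes locally, then $f_j$ vanishes locally.*

*Proof.* It suffices to prove the claims along a subsequence of any given subsequence. Assume that $x_j$ converges, $\kappa(x_j)\to\kappa$, $N(x_j)\to N$ and $t(x_j)\to t\in[0,\infty]$. Work in the coordinates based at $x_j$.

By Lemma 4.1, the domains converge to $\Omega=\{t+N\cdot\xi\ge0\}$. If $X_{x_j}\ni\xi_j\to\xi$, the rows of $W$ at $\xi_j$ converge almost everywhere, under a Gaussian bound, to
$$W_\infty(\xi,\eta)=\psi'\big(\varphi_\kappa(t+N\cdot\xi)+\varphi_\kappa(t+N\cdot\eta)-\tfrac12|\xi-\eta|^2\big).$$
For $p=2$ this uses that the argument is concave in $\eta$ and positive at $\eta=\xi$, so its zero set is null. Let $P_\infty$ be the associated Markov kernel on $\Omega$.

In (i), take a local weak-$*$ limit $\tilde G$ of $G_j=g_j-g_j(x_j)$. The hypothesis gives $G_j(\xi_j)\to G(\xi):=P_\infty\tilde G(\xi)$ whenever $\xi_j\to\xi$. Thus $G=\tilde G$ almost everywhere, and
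$$G=P_\infty G,\qquad G(0)=0,\qquad|G(\xi)-G(\eta)|\le C(1+|\xi-\eta|)^\gamma.$$
In (ii), the same argument gives a bounded limit $F$ with $F+P_\infty F=0$, so $F=0$ by Lemma 2.1. It remains to show that $G$ is constant.

Let $e$ be a vector with $\Omega+e=\Omega$, and put $s_e=\sup\Delta_eG<\infty$. The function $u=s_e-\Delta_eG$ satisfies $u=P_\infty u$ and $\inf u=0$. Iterating the lower bound on $W_\infty$ gives
$$\int_{\Omega\cap B(\xi,R)}u\le C_R\,u(\xi).$$
Average the identity $\Delta_{ke}G=ks_e-\sum_{i=0}^{k-1}u(\cdot+ie)$ over $\Omega\cap B(\xi,1)$, and choose points $\xi$ with $u(\xi)\to0$. This gives $ks_e\le C(1+k|e|)^\gamma$ for every $k$, so $s_e\le0$. Applying this to $\pm e$ gives $\Delta_eG=0$. If $\Omega=\mathbb R^d$, we are done.

In a half-space, $G$ therefore depends only on the depth $s\ge0$, and
$$\int_0^\infty k(s,s')\,(G(s')-G(s))\,ds'=0.$$
Here $k$ is symmetric, positive near the diagonal, and has Gaussian decay. Multiply by $G(s)-G(R)$ and integrate over $[0,R]$:
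$$\frac12\iint_{[0,R]^2}k\,(G(s')-G(s))^2=\iint_{s<R<s'}k\,(G(s')-G(s))(G(s)-G(R))\le C\mathcal E_R^{1/2},$$
where $\mathcal E_R=\iint_{s<R<s'}k\,(G(s')-G(s))^2\le C$. So the total energy $\iint k\,(G(s')-G(s))^2$ is finite. Then $\mathcal E_R\to0$ as $R\to\infty$, and the total energy is zero. Hence $G$ is constant. ∎

**Proposition 5.4.** *For $1-\alpha<\gamma<1$ and small $\ell$, every bounded Borel function $g$ satisfies $[g]_\gamma\le C\|L_-g\|_{*\gamma}$.*

*Proof.* Otherwise there are $\ell_j\to0$ and $g_j$ with $[g_j]_\gamma=1$ and $\|L_-g_j\|_{*\gamma}\to0$. Choose $x_j,z_j\in X$ with
$$|g_j(z_j)-g_j(x_j)|\ge\tfrac12\lambda_j^{-\gamma},\qquad r_j=\ell_j+|x_j-z_j|,\qquad\lambda_j=\ell_j/r_j.$$
Lemma 5.3(i) forces $\lambda_j\to0$.

Put $G_j(y)=\lambda_j^\gamma\big(g_j(x_j+r_jy)-g_j(x_j)\big)$. Then $|G_j(y)-G_j(y')|\le(\lambda_j+|y-y'|)^\gamma$ on $\mathbb R^d$. Along a subsequence:

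- $G_j$ converges locally uniformly to a $\gamma$-Hölder function $G$;
- $X_j=(X-x_j)/r_j$ converges to a set $\Omega$, which is $\mathbb R^d$, a half-space, or a homothetic copy of $X$;
- $A_j=A(x_j+r_j\,\cdot)$ converges to $A_\infty$, which is constant in the first two cases.

By the choice of $z_j$, the function $G$ is not constant on $\Omega$.

Fix $\zeta\in C_c^{1,\alpha}(\mathbb R^d)$. On $X$, the function $\zeta((\cdot-x_j)/r_j)$ is a bounded multiple of an $r$-bump with $r\asymp r_j$. Lemma 5.1 gives
$$\Big|\int_{X_j}A_j\nabla\zeta\cdot\nabla G_j^{\lambda_j}\Big|\le C\|L_-g_j\|_{*\gamma}+C\lambda_j^{\alpha+\gamma-1}\to0.$$
Use Lemma 5.2 to replace the mollification radius $\lambda_j$ by a fixed $\delta$, and let $j\to\infty$:
$$\Big|\int_\Omega A_\infty\nabla\zeta\cdot\nabla G^\delta\Big|\le C\delta^{\alpha+\gamma-1}.$$
Let $\delta\to0$. We conclude that $\int_\Omega GF=0$ whenever $F$ is bounded and $\operatorname{div}(A_\infty\nabla\zeta)=F$ weakly in $\Omega$, with zero conormal flux.

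If $\Omega$ is bounded, Schauder theory provides such a $\zeta$ for every smooth $F$ with zero integral. So $G$ is constant on $\Omega$.

Otherwise, change variables linearly so that $A_\infty=I$. In the half-space case, use test functions that are even across $\partial\Omega$. Then $G$, or the even reflection of $G|_\Omega$, is harmonic on $\mathbb R^d$ with sublinear growth, and hence constant. In every case we have a contradiction. ∎

## 6. Construction of the potentials; profiles and nesting

For functions $f,g$ on $X$, put
$$e=f(x)+f(z)+g(z)-g(x)-a,\qquad\mathcal N=\psi(\bar Q+e)-\psi(\bar Q)-We.$$
If we set
$$u_\varepsilon=u_0+\ell^2(g-\Phi-f),\qquad v_\varepsilon\circ T=v_0\circ T-\ell^2(g+\Phi+f),\tag{6.1}$$
then $Q=\bar Q+e$. The normalization is $\int g\,d\mu=0$, and (4.1) is equivalent to
$$L_+f=1-\langle\psi(\bar Q)\rangle-\langle\mathcal N^{\rm s}\rangle,\qquad L_-g=\langle Wa\rangle-\langle\mathcal N^{\rm a}\rangle.\tag{6.2}$$

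**Proposition 6.1.** *Let $\alpha\le\gamma<1$ and $\gamma>1-\alpha$. The normalized potentials exist and are unique. They are given by (6.1), with*
$$\|f\|_\infty+[g]_\gamma\le C\ell^\alpha,\qquad\|\mathcal N\|_{(1)}\le C\ell^{2\alpha}.$$

*Proof.* Consider pairs of bounded Borel functions with $\int g\,d\mu=0$, normed by $\|(f,g)\|=\|f\|_\infty+[g]_\gamma$. On the ball of radius $B\ell^\alpha\le1$, the kernel $\bar Q+e$ is admissible. Since
$$\mathcal N=e\int_0^1\big(\psi'(\bar Q+\tau e)-W\big)\,d\tau,$$
and a similar formula holds for the difference at two points of the ball, (4.6) gives
$$\|\mathcal N\|_{(1)}\le C_B\ell^{2\alpha},\qquad\|\mathcal N-\tilde{\mathcal N}\|_{(1)}\le C_B\ell^\alpha\|(f-\tilde f,g-\tilde g)\|.$$

The second right side in (6.2) has zero mean by antisymmetry. So we may apply $L_+^{-1}$ and $L_-^{-1}$ to the right sides of (6.2). By (4.6), (5.1), (5.3), (5.7) and Proposition 5.4, the resulting pair has norm at most
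$$C\ell^\alpha+C_B\ell^\alpha\ell^{\alpha+\gamma-1},$$
with $C$ independent of $B$. The map has Lipschitz constant at most $C_B\ell^{\alpha+\gamma-1}$. Take $B=2C$ and then $\ell$ small. The contraction principle gives a solution of (4.1) at every point.

By monotonicity of $\psi$, these equations make $u_\varepsilon$ and $v_\varepsilon$ Lipschitz, with constants $\max_Y|y|$ and $\max_X|x|$.

Let $k=\ell^{-d}\psi(q_\varepsilon/\ell^2)$, and let $k'$ be the density of another coupling. For $p>1$, convexity gives
$$\tfrac\varepsilon p(k'^p-k^p)\ge(q_\varepsilon)_+(k'-k)\ge q_\varepsilon(k'-k).$$
For $p=1$ the corresponding inequality holds up to a constant multiple of $k'-k$. After integration, the terms with $u_\varepsilon$, $v_\varepsilon$ and constants cancel. Hence $k$ is optimal, and it is the unique optimizer by strict convexity.

Finally, $k>0$ near the graph of $T$, so $k$ determines $q_\varepsilon$ there. Since $X$ is connected, this determines the potentials up to opposite constants. ∎

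**Proof of Theorem 2(a) and (b).** Part (a) follows from Proposition 6.1 and (4.4).

Let $p>1$. We have $Q\le C-c\omega^2$, and $Q\ge c$ for $|x-z|\le c\ell$. Since $T$ is bi-Lipschitz and $\{q_\varepsilon>0\}\subset\operatorname{spt}\pi_\varepsilon\subset\{q_\varepsilon\ge0\}$, the lower bound and the ball inclusions follow.

We first prove the remaining claims in the coordinate $\xi$. The total variation bound is the model comparison. For the Hausdorff bound, note that $Q_x$ is Lipschitz on bounded sets, concave on $\mathbb H_x$, and at least $c$ at $\xi_0=cN$.

By (a) and (4.5), a point of the section lies within $C\ell^\alpha$ of a point of $\mathbb H_x$ at which $Q_x\ge-C\ell^\alpha$. Moving that point a fraction $C'\ell^\alpha$ of the way to $\xi_0$ puts it in $\{Q_x\ge0\}$. Conversely, for $C'$ large, the same move takes any point of $\mathbb H_x\cap\{Q_x\ge0\}$ into $X_x\cap\{Q>0\}$.

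The change from $\xi$ to $\ell^{-1}H(x)^{-1/2}(T(z)-T(x))$ is within $C\ell^\alpha$ of the identity in $C^1$ on a fixed ball. The model density is Lipschitz on a half-space and zero outside it. So both estimates persist. ∎

**Proof of Theorem 1.** Put
$$\chi_\kappa(t)=\frac{2\varphi_\kappa(t)-t\varphi_\kappa'(t)}{d+2m},\qquad\Psi(x)=\chi_{\kappa(x)}(t(x)).$$
By Proposition 3.1, $c\le\Psi\le C$. Differentiating (1.1) under dilation gives
$$\kappa\int_{\mathbb H_x}\psi'(Q_x)\big(\chi_\kappa(t)+\chi_\kappa(t+N\cdot\xi)\big)\,d\xi=1.$$
The function $(\kappa,t)\mapsto\chi_\kappa(t)$ is continuous on $(0,\infty)\times[0,\infty]$. So (4.3) and the model comparison give $L_+\Psi=1+o(1)$, uniformly on $X$.

First assume that $\theta=\ell'/\ell\in(1,1+\ell^\alpha]$, and let $R=\ell^{-2}q_{\varepsilon'}(x,T(z))$. This kernel is admissible at scale $\ell$, by Proposition 6.1 at scale $\ell'$ and the boundedness of $t\varphi_\kappa'(t)$. By homogeneity of $\psi$,
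$$\langle\psi(R)\rangle=\langle\psi(R)^*\rangle=\theta^{d+2m}.$$

The kernel $Z=(R-Q)/(\theta^{d+2m}-1)$ is a function of $x$ plus a function of $z$. So we can write
$$Z=\Psi(x)+\Psi(z)+\hat f(x)+\hat f(z)+\hat g(z)-\hat g(x)$$
with bounded $\hat f,\hat g$. Put $\delta=\|\hat f\|_\infty+[\hat g]_\gamma<\infty$, with $\gamma$ as in Proposition 6.1.

Let $\tilde W=\int_0^1\psi'(Q+\tau(R-Q))\,d\tau$ and $E=(\tilde W-W)Z$. Subtracting the marginal equations gives $\langle\tilde WZ\rangle=\langle(\tilde WZ)^*\rangle=1$, that is,
$$L_+\hat f=1-L_+\Psi-\langle E^{\rm s}\rangle,\qquad L_-\hat g=-\langle E^{\rm a}\rangle.$$
By (4.6), $\|E\|_{(1)}\le C\ell^\alpha(1+\delta)$. Then (5.1), (5.3) and Proposition 5.4 give
$$\delta\le o(1)+C\ell^{\alpha+\gamma-1}(1+\delta).$$
So $\delta\to0$ as $\ell\to0$, uniformly in $\theta$.

On $\{Q\ge0\}$ we have $\omega\le C$, and therefore $c\le Z\le C$. This is the asserted bound for $q_{\varepsilon'}-q_\varepsilon$.

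For general $\varepsilon<\varepsilon'\le\varepsilon_0$, divide $[\ell,\ell']$ into finitely many steps of this size. A point of $\{q_\varepsilon\ge0\}$ has positive slack after each step, so the bounds can be summed. The inclusions follow from this and Theorem 2(b). ∎

## 7. Proof of Theorem 3

For fixed $\zeta\in C^{1,\alpha}(X)$, equations (6.2) and (5.3), Lemma 5.1 and Proposition 6.1 give
$$\int_XA\nabla\zeta\cdot(\nabla g^\ell-\vartheta\nabla\Lambda^\ell)=O(\ell^{2\alpha-1}).\tag{7.1}$$

**(a)** Take $\gamma=\alpha>\frac12$ in Proposition 6.1. Then $|g(x)-g(z)|\le C(\ell+|x-z|)^\alpha$. So a subsequence of the functions $g$ converges locally uniformly to an $\alpha$-Hölder function $g_0$ with zero mean.

By Lemma 5.2, replacing the mollification radius $\ell$ in (7.1) by $\delta\ge\ell$ costs $O(\delta^{2\alpha-1})$. Letting $\ell\to0$ and then $\delta\to0$ shows that $g_0$ solves (1.2).

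Now let $g_0$ be any solution. Apply Lemma 5.2 with $\delta'=\ell$ and $\delta\to0$. For every $r$-bump $\zeta$,
$$\ell^2\Big|\int_XA\nabla\zeta\cdot(\nabla g_0^\ell-\vartheta\nabla\Lambda^\ell)\Big|\le Cr^{d-1-\alpha}\ell^{2\alpha+1}=C\ell^\alpha E_r.$$
Lemma 5.1 then gives
$$\|L_-g_0-\langle Wa\rangle\|_{*\gamma}\le C\ell^\alpha\qquad\text{for every }\gamma\in(1-\alpha,1).\tag{7.2}$$
By (6.2), (5.3) and Proposition 5.4, $[g-g_0]_\gamma\le C\ell^\alpha$. Both functions have zero mean, so $\|g-g_0\|_\infty\le C\ell^{\alpha-\gamma}$.

Taking $\gamma$ close to $1-\alpha$ proves uniqueness of $g_0$ and, by (6.1), the expansions. For $p=1$ we have $\vartheta=\frac14$, so $\frac14(\Lambda-\int\Lambda\,d\mu)$ solves (1.2).

**(b)** For $\alpha\le\frac12$, Proposition 6.1 applies with every $\gamma\in(1-\alpha,1)$ and gives $\|g\|_\infty\le C\ell^{\alpha-\gamma}$. This proves the upper bound.

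For the example, take $X=[0,2\pi]$ and the $C^{1/2}$ Weierstrass functions
$$\Lambda(x)=\sum_{k\ge1}2^{-k}\sin(4^kx),\qquad F(x)=2+\sum_{k\ge1}2^{-k}\cos(4^kx).$$
Let $u_0''=e^\Lambda$ near $X$, and let $\rho$ be proportional to $e^{\Lambda/2}F^{-(1+2m)/2}$. By Lemma 2.2, $\vartheta$ is a positive multiple of $F$.

Choose $\zeta$ with $A\zeta'=1-\cos x$. If $\hat\jmath$ is the Fourier transform of the mollifier, orthogonality gives
$$\int_0^{2\pi}(1-\cos x)\,F\,(\Lambda^\ell)'\,dx=\pi\sum_{k\ge1}\hat\jmath(4^k\ell)=\pi\log_4(1/\ell)+O(1).$$
By (7.1) and integration by parts, $\big|\int_0^{2\pi}g^\ell\sin x\,dx\big|\ge c\log(1/\ell)$. Since $g-g^\ell$, $\Phi$ and $f$ are bounded, (6.1) gives $\operatorname{osc}(u_\varepsilon-u_0)\ge c\ell^2\log(1/\ell)$. ∎

## 8. Smooth data and sharpness

**Proof of Theorem 2(c).** Let the data be smooth. Use the preceding sections with $\alpha=\frac34$, so that $\|\mathcal N\|_{(1)}\le C\ell^{3/2}$.

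The mean-zero weak solution of $\operatorname{div}\big(A(\nabla g_0-\vartheta\nabla\Lambda)\big)=0$ with zero conormal flux is $C^{1,\alpha'}$. It solves (1.2), so it is the corrector.

Now $g_0$, $H$ and $\Lambda$ are Lipschitz. Repeating the proof of (7.2) with exponent $\gamma=1$ in Lemma 5.2 improves its right side to $C\ell$. Lemma 4.1 with exponent $1$ gives $\langle\psi(\bar Q)\rangle=1+O(\ell)$. Hence (6.2), (5.1), (5.3) and Proposition 5.4 with $\gamma=\frac12$ yield
$$\|f\|_\infty+[g-g_0]_{1/2}\le C\ell.\tag{8.1}$$
So $|e|\le C\ell\omega^3$. The model comparison for $Q$ and the proof of Theorem 2(a),(b) now hold with $\ell$ in place of $\ell^\alpha$.

For sharpness, take $\mu=\nu$ on the unit ball with $\rho$ proportional to $1+|x|^\alpha$. Near the origin, $Q_x=h(x)-|\xi|^2/2$ up to exponentially small terms, and
$$|h(z)-h(0)|\asymp\ell^\alpha\qquad\text{for }z=se_1,\ s\asymp\ell.$$
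By uniqueness, $q_\varepsilon(0,z)=q_\varepsilon(z,0)$. So the error in (a) is at least $c\ell^\alpha$ at one of these two pairs.

Similarly, $z\in S_0$ if and only if $0\in S_z$, while the normalized model radii $\sqrt{2h(0)}$ and $\sqrt{2h(z)}$ differ by order $\ell^\alpha$. The sections are convex here, since the potentials are convex by the epigraph argument of Lemma 2.2. So the Hausdorff error cannot be $o(\ell^\alpha)$ uniformly in $x$.

The density proportional to $2+x_1$ gives the same conclusions with $\ell$ in place of $\ell^\alpha$. ∎

**Proof of Theorem 4.** We have $T_\varepsilon(x)-T(x)=\langle\psi(Q)(T(z)-T(x))\rangle$, and $T(z)-T(x)=\ell H(x)^{1/2}\xi+O(\ell^2|\xi|^2)$. The model comparison with rate $\ell$ proves the first claim.

*Interior limit.* For $x$ in a compact subset of $\operatorname{int}X$, $z=x+\ell w$ and bounded $w$,
$$\bar Q=h-\tfrac12H[w,w]+\ell\big(\tfrac12\nabla h\cdot w-\tfrac14\nabla^3u_0[w,w,w]\big)+o(\ell),$$
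$$a-g_0(z)+g_0(x)=\ell\big(\tfrac1{12}\nabla^3u_0[w,w,w]-\nabla g_0\cdot w\big)+o(\ell).$$
The terms of order $\ell$ are odd in $w$, as is the first-order term of $\rho(z)$. The function $\psi$ is locally Lipschitz and is $C^1$ away from zero, and the zero set of $h-\frac12H[w,w]$ is null. Dominated convergence therefore gives, locally uniformly,
$$\langle\psi(\bar Q)\rangle=1+o(\ell),\qquad\langle Wa\rangle-L_-g_0=o(\ell).$$

By (6.2), $L_+(f/\ell)$ and $L_-((g-g_0)/\ell)$ tend to zero locally uniformly in $\operatorname{int}X$. By (8.1), Lemma 5.3 applies to $f/\ell$ and $(g-g_0)/\ell$. We obtain
$$Q(x,x+\ell w)=h-\tfrac12H[w,w]+\ell\,\Pi(w)+o(\ell),\qquad\Pi(w)=\big(\nabla g_0+\tfrac12\nabla h\big)\cdot w-\tfrac13\nabla^3u_0[w,w,w].$$
Dominated convergence again gives, locally uniformly,
$$\ell^{-2}(T_\varepsilon-T)\to\int\Big(\rho\,\psi_0'\,\Pi\,Hw+\psi_0\,(\nabla\rho\cdot w)\,Hw+\tfrac12\rho\,\psi_0\,\nabla^3u_0[\cdot,w,w]\Big)dw.$$
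By (2.3), the three terms equal
$$\nabla g_0+\tfrac12\nabla h-4\vartheta\nabla\Lambda,\qquad4\vartheta\nabla\log\rho,\qquad2\vartheta\nabla\Lambda.$$
Their sum is $\mathbf b$. For $p=1$ we have $\nabla h=-\nabla\log\kappa$ and $\nabla g_0=\frac14\nabla\Lambda$, so $\mathbf b=\frac12\nabla\log\rho$.

*Norms.* Write $T_\varepsilon-T=\ell B_\ell+\ell^2R_\ell$ with $B_\ell=\beta_\kappa(t)H^{1/2}N$. By Lemma 2.2, $\beta_\kappa$ is continuous and decays exponentially. So $R_\ell$ is bounded and tends to $\mathbf b$ in the interior.

At distance $\ell s$ from $\partial X$, we have $t\to s/|H^{-1/2}\mathbf n|$ and $|H^{1/2}N|\to1/|H^{-1/2}\mathbf n|$. Integrating in normal coordinates shows that $\ell^{-1}\int|B_\ell|^r\,d\mu$ converges to the boundary integral in the theorem.

For $r>1$, the term $\ell^2R_\ell$ is negligible by Minkowski's inequality. For $r=1$, the function $|\ell^{-1}B_\ell+R_\ell|-|\ell^{-1}B_\ell|$ is bounded and tends to $|\mathbf b|$ in the interior. This contributes $\int|\mathbf b|\,d\mu$.

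Finally, $\beta_\kappa(0)>0$, because it is the mean of $\xi_d$ under a density on $\{\xi_d\ge0\}$. So all these limits are positive, and $\|T_\varepsilon-T\|_\infty\asymp\ell$. Since $\ell=\sqrt\varepsilon$ for $p=1$, the last claim follows. ∎
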